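\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\db}{\bar\partial}
\newcommand{\II}{\mathrm{II}}
\newcommand{\KS}{\mathrm{KS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Hilbert and Chow Stability of Fibrations]{Hilbert and Chow Stability of Fibrations over K\"ahler Manifolds}
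\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morrison and Seyyedali proved that the projectivization of a stable bundle is Chow stable for polarizations that are large along the base. We prove such a theorem for flat families whose fibres are GIT polystable with stabilizers of constant dimension. The conditions are polystability of the bundle of infinitesimal automorphisms of the fibres, a twisted constant scalar curvature metric on the base, and the absence of vector fields. The theorem holds for the Chow point of a smooth family, and for the $\ell$-th Hilbert point, $\ell\geq2$, of a family with arbitrarily singular fibres. For Hilbert points the semistable versions of the conditions are necessary. We also prove that for a constant scalar curvature manifold with discrete automorphism group, in any dimension, \emph{every} Hilbert point of every sufficiently high embedding is stable. Donaldson's theorem is the limit $\ell\to\infty$.
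\end{abstract}
\maketitle

\section{Introduction}

Let $(X,L)$ be a polarized manifold with discrete automorphism group and a constant scalar curvature K\"ahler (cscK) metric in $c_1(L)$. Extending Morrison's theorem on ruled surfaces \cite{M}, Seyyedali \cite{S1,S2} proved that $(\PP(E),\OO(d)\otimes\pi^*L^k)$ is Chow stable for $k\gg0$ whenever $E$ is a slope stable bundle on $X$. The question behind this result is how the GIT stability of a fibred variety is built from that of its fibres and its base. We study this question for general families with polystable fibres, and for all Hilbert points as well as the Chow point.

For an integer $\ell\geq2$, call a subscheme $Y\subset\PP(W)$ \emph{$\ell$-stable} if the map $\mathrm{Sym}^\ell W\to H^0(Y,\OO(\ell))$ is onto and defines an $SL(W)$-stable point of the Grassmannian. This point is the $\ell$-th Hilbert point of $Y$. Call $Y$ \emph{$\infty$-stable} if it is Chow stable. Semistability and polystability are defined in the same way. Projective spaces parametrize quotients, and $1/\infty=0$.

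From now on $X$ is any connected projective manifold of dimension $m\geq1$, $L$ is ample, $\pi:Y\to X$ is flat and projective, and $H$ is a relatively very ample line bundle on $Y$. We assume that $H^0(Y_x,\OO)=\CC$ for all $x$ and that $h^0(Y_x,H)$ is constant. Put $V_j=\pi_*H^j$, $r_j=\rk V_j$, $V=V_1$ and $r=r_1$. Fix $\ell\in\{2,3,\dots,\infty\}$. If $\ell$ is finite, we assume that $h^0(Y_x,H^\ell)$ is constant. If $\ell=\infty$, we assume that $\pi$ is smooth. Our condition on the fibres is the following.

\begin{itemize}
\item[(F)] Every fibre $Y_x\subset\PP(V_x)$ is $\ell$-polystable, and the dimension of its stabilizer in $SL(V_x)$ is independent of $x$.
\end{itemize}

The Lie algebras of the stabilizers then form a holomorphic bundle $\fg\subset\End V$, which is zero if the fibres are stable. In Section 2 we attach to the family a Kodaira--Spencer map $\KS$ on $T_X$ and a smooth closed semipositive $(1,1)$-form $\chi$ on $X$. This form is the GIT analogue of the Weil--Petersson form. Let $S(\omega)$ denote scalar curvature.

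\begin{thm}\label{main}
Assume \textup{(F)} and the following.
\begin{enumerate}
\item[(a)] The bundle $\fg$ is zero or slope polystable, and $H^0(X,\fg)=0$.
\item[(b)] There is a K\"ahler form $\omega\in c_1(L)$ for which $(1-\frac1\ell)S(\omega)-2\Lambda_\omega\chi$ is constant.
\item[(c)] No nonzero holomorphic vector field on $X$ that lifts to $L$ lies in the kernel of $\KS$.
\end{enumerate}
Then $Y$, embedded by $|H\otimes\pi^*L^k|$, is $\ell$-stable for all $k\gg0$.
\end{thm}

The stability hypotheses are close to necessary.

\begin{thm}\label{converse}
Let $\ell$ be finite, and suppose that $Y$, embedded by $|H\otimes\pi^*L^k|$, is $\ell$-semistable for all $k\gg0$. Then the general fibre is $\ell$-semistable. If \textup{(F)} holds, then $\fg$ is slope semistable and $(X,L)$ is K-semistable with twist $\frac{2\ell}{\ell-1}[\chi]$, in the sense of \eqref{twistedK}.
\end{thm}

Theorem \ref{main} has content even for $Y=X$. In that case the bound on $k$ can be made independent of $\ell$. We say that $Aut(X,L)$ is discrete if no nonzero holomorphic vector field lifts to $L$.

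\begin{thm}\label{uniform}
Suppose that $Aut(X,L)$ is discrete and $c_1(L)$ contains a cscK metric. There is $k_0$ such that $X\subset\PP(H^0(X,L^k))$ is $\ell$-stable for all $k\geq k_0$ and all $2\leq\ell\leq\infty$.
\end{thm}

In particular the system of quadrics through $X$ is already GIT stable. The case $\ell=\infty$ is Donaldson's theorem \cite{D}, and our proof recovers it from the finite cases. Hilbert stability in a fixed degree is an old problem, because the arguments of Mumford \cite{Mu} and Gieseker \cite{G} apply only for large $\ell$; see the introduction of \cite{AFS}. The results in \cite{Ke,MS,AFS} rest on varieties with large symmetry groups. We know of no earlier general result in higher dimension.

\begin{cor}\label{bundles}
Let $(X,L)$ be as in Theorem \ref{uniform}, let $E$ be slope stable and let $d\geq1$. For each $2\leq\ell\leq\infty$, the pair $(\PP(E),\OO(d)\otimes\pi^*L^k)$ is $\ell$-stable for $k\gg0$.
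\end{cor}

\begin{cor}\label{curves}
Let $X$ be a curve and let all fibres of $\pi$ be $\ell$-stable. If $X=\PP^1$, assume that they do not all define the same GIT orbit. Then $(Y,H\otimes\pi^*L^k)$ is $\ell$-stable for $k\gg0$.
\end{cor}

The case $\ell=\infty$ of Corollary \ref{bundles} contains the main theorem of \cite{S2}. By \cite{G}, Corollary \ref{curves} applies to every non-isotrivial family of Deligne--Mumford stable curves over a curve, with $H=\omega_{Y/X}^{10}$ and $\ell$ finite and large.

For smooth fibrations with cscK fibres, the closest earlier results are the cscK metrics of Hong \cite{Ho}, Fine \cite{F} and Dervan--Sektnan \cite{DS}. Through \cite{D} these give Chow stability of high powers of $H\otimes\pi^*L^k$. Theorem \ref{main} concerns this line bundle itself and needs only GIT stability of the fibres. For projective bundles, the necessity of slope semistability goes back to \cite{M,RT}, and the strictly semistable case is studied in \cite{KR,OS}. We do not treat that borderline case, nor Chow points of singular families, and our bounds on $k$ are not effective.

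The proof follows the strategy of \cite{D,S1,S2}: construct metrics that are balanced to any order, and bound the Hessian of the Kempf--Ness function from below. From \cite{S2} we also take the idea of perturbing the metric on $V$ by an endomorphism of size $1/k$. There are three further ingredients.

First, the moment map of a finite Hilbert point can be written in terms of the Bergman kernels of $V$ and $V_\ell$ on $X$. No integral over $Y$ occurs, so singular fibres cause no difficulty. This uses an all-order version of the fact, due to Finski \cite{Fi} for line bundles, that multiplication of sections is asymptotically isometric. Second, the limiting equation splits into (b) and the Hermitian--Einstein equation for $\fg$; compare \cite{Mc} for isotrivial K\"ahler fibrations. Third, an operator on sections that nearly preserves the equations of $Y$ is nearly a differential operator of order one. This gives the Hessian bound.

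Section 2 collects the facts about balanced metrics on the fibres. Section 3 expands the moment map, and Section 4 constructs almost balanced metrics. The estimate behind the Hessian bound is proved in Section 5. Section 6 proves the results stated above.

\section{Preliminaries}

Curvature forms are normalized to represent Chern classes, $\Lambda=\Lambda_\omega$, and $S(\omega)=\Lambda\,\mathrm{Ric}(\omega)$. For an endomorphism $A$, let $A_i$ be its action on the $i$-th factor of a tensor power, and put $\widetilde A=\sum A_i$.

Consider a subscheme $Y\subset\PP(W)$, an inner product on $W$ and a hermitian $A\in\End W$. Let $Z_A(t)$ be the Kempf--Ness function along $e^{tA}$. For finite $\ell$, let $M:W^{\otimes\ell}\to H^0(Y,\OO(\ell))$ be multiplication and let $\Pi$ be the orthogonal projection onto $(\ker M)^\perp$. Then $Z_A(t)=\log\det(Me^{t\widetilde A}M^*)$, so
\begin{equation}\label{ZH}
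Z_A'(0)=\tr(\Pi\widetilde A),\qquad Z_A''(0)=\|\Pi\widetilde A(1-\Pi)\|_{HS}^2.
\end{equation}
For $\ell=\infty$ and $Y$ smooth, put $Y_t=e^{tA/2}Y$. Let $u_A$ be the Hamiltonian of $A$ and $v_A^\perp$ the part of its vector field normal to $Y_t$. Up to positive constants \cite{Zh,PS},
\begin{equation}\label{ZC}
Z_A'(t)=\int_{Y_t}u_A\,\omega_{FS}^{\dim Y},\qquad Z_A''(t)=\int_{Y_t}|v_A^\perp|^2\,\omega_{FS}^{\dim Y}.
\end{equation}

We use the following standard facts \cite{KN,Zh}. The scheme $Y$ is $\ell$-stable if and only if $Z_A'(\infty)>0$ for all traceless $A\neq0$. It is $\ell$-polystable if and only if some inner product is \emph{balanced}, meaning that $Z_A'(0)=0$ for all traceless $A$. For a balanced inner product, the Lie algebra of the stabilizer in $GL(W)$ is closed under adjoints. Its hermitian elements are the $A$ with $Z_A''(0)=0$, and their exponentials give all the other balanced inner products.

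For a decreasing filtration $\FF$ of $W$, let $\mu(\FF)$ be the mean of its jumping numbers, and let $\FF_j$ be the induced filtration of $H^0(Y,\OO(j))$. If $\FF$ is the eigenvalue filtration of $A$ and $\ell$ is finite, then $Z_A'(\infty)=\rk M\cdot\mu(\FF_\ell)$. So $\ell$-stability says that $\mu(\FF_\ell)/\ell>\mu(\FF)$ for all nontrivial $\FF$. Chow stability is the same inequality with the limit $\ell\to\infty$ on the left \cite{Mu}.

\begin{lem}\label{convex}
If $\|A\|_{op}\leq1$, then $Z_A'(\infty)\geq Z_A'(0)+Z_A''(0)/R$. Here $R=2\ell\rk M$ for finite $\ell$, and $R$ depends only on $\dim Y$ for $\ell=\infty$.
\end{lem}

\begin{proof}
It suffices to show that $Z_A''(t)\geq e^{-Rt}Z_A''(0)$ for $t\geq0$. For finite $\ell$ we have $Z_A=\log\sum c_je^{t\lambda_j}$ with $c_j\geq0$ and $|\lambda_j|\leq\ell\rk M$. Hence $|Z_A'''|\leq RZ_A''$. For $\ell=\infty$, the map $e^{tA/2}$ preserves $v_A$ and distorts the Fubini--Study metric by a factor at most $e^{2t}$. The claim follows from \eqref{ZC}.
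\end{proof}

We return to the family $\pi$ and assume (F). If $\ell$ is finite, put $p=\ell$. If $\ell=\infty$, fix a large $p$ such that $h^0(Y_x,H^p)$ is constant, $V^{\otimes p}\to V_p$ is onto, and the fibres are cut out by forms of degree $p$. Let $\beta:V^{\otimes p}\to V_p$ be multiplication and $\KK=\ker\beta$. Given a Chern connection $\nabla$ on $V$, define maps into $\Hom(\KK,V_p)$ by
$$\rho(\xi)=\beta\widetilde\xi|_{\KK}\quad(\xi\in\End V),\qquad \II(v)=\beta\nabla_v|_{\KK}\quad(v\in T_X).$$
Then $\ker\rho=\fg\oplus\CC I$, so $\rho$ has constant rank. We define $\KS:T_X\to\mathrm{coker}\,\rho$ as the class of $\II$. It is holomorphic and independent of $\nabla$.

\begin{lem}\label{cancel}
If $e\in V_x$ and $\beta(e,\cdot,\dots,\cdot)=0$, then $e=0$. If $\xi\in\End V_x$ and $\beta\xi_1=\beta\xi_2$, then $\xi$ is a scalar.
\end{lem}

\begin{proof}
The first claim holds because $V_x=H^0(Y_x,H)$ generates $H$. In the second case $(\xi s)s'=s(\xi s')$ for all $s,s'\in V_x$. So the local functions $\xi s/s$ glue to an element of $H^0(Y_x,\OO)=\CC$.
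\end{proof}

Let $g$ be a hermitian metric on $V$ with curvature $F_g$. The following notation treats finite and infinite $\ell$ together.

For finite $\ell$, give $V_\ell$ the quotient metric $g_\ell$, and put
$$\widehat\xi=\tfrac1\ell\beta\widetilde\xi\beta^*,\qquad \mathbf F=\tfrac1\ell F_{g_\ell},\qquad \tau=\tfrac1{r_\ell}\tr .$$
For $\ell=\infty$, let $n=\dim Y_x$ and let $\omega_g$ be the curvature of the induced metric on $H$. For $y\in Y_x$, let $P_y$ be the orthogonal projection onto the line orthogonal to $\ker(V_x\to H_y)$. Put $\widehat\xi(y)=\tr(\xi P_y)$, let $\mathbf F$ be the horizontal part of $\omega_g$, and let $\tau$ be the average over $Y_x$ with respect to $\omega_g^n$.

In both cases $g$ is balanced at $x$ if and only if $\tau(\widehat\xi)=\frac1r\tr\xi$ for all $\xi$. Moreover
\begin{equation}\label{gauss}
\mathbf F=\widehat{F_g}+N,\qquad N\geq0 .
\end{equation}
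For finite $\ell$ this is the curvature formula for a quotient bundle, and $N(v,\bar v)$ is a positive multiple of $\II(v)\II(v)^*$. For $\ell=\infty$, let $v^h$ be the $\nabla$-horizontal lift of $v$ to $\PP(V)$. Let $\nu(v)$ be the vertical vector normal to $Y_x$ for which $v^h+\nu(v)$ is tangent to $Y$. This sum is the $\omega_g$-horizontal lift of $v$ to $Y$, so $N(v,\bar v)=|\nu(v)|^2$.

In both cases $N(v,\bar v)=0$ implies $\II(v)=0$. Also, $N$ is unchanged when a $(\fg\oplus\CC I)$-valued form is added to $\nabla$. Finally, put
$$Q(\xi,\xi')=\tfrac1r\tr(\xi\xi')-\tau(\widehat\xi\,\widehat{\xi'}).$$

\begin{lem}\label{fibre}
There is a smooth metric on $V$ that is balanced at every point. Any such metric $g$ has the following properties.
\begin{enumerate}
\item The subbundle $\fg$ is parallel.
\item Let $u$ be the exponential of a smooth section of $\fg\oplus\CC I$, and let $g'=g(u\cdot,u\cdot)$. Then $u$ carries $N_{g'}$ to $N_g$, and $uF_{g'}u^{-1}=F_g+\Theta$. Here $\Theta$ is the change of curvature caused by adding $\gamma-\gamma^*$ to $\nabla$, with $\gamma=-(\db u)u^{-1}$.
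\item $Q$ is $\fg$-invariant, $Q(I,\cdot)=0$, and $Q(\xi,\xi)>0$ for hermitian nonscalar $\xi$. Also $\tau(\widehat\xi N)=0$ for $\xi\in[\fg,\fg]$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a balanced metric at $x_0$. Let $\fm$ be the orthogonal complement of $\fg_{x_0}\oplus\CC I$ among hermitian endomorphisms. The Hessian of the Kempf--Ness function is positive on $\fm$. By the implicit function theorem, the metric extends smoothly near $x_0$ so that, in a unitary frame, the moment map has no $\fm$-component.

For any metric, the pairing of the moment map with $\xi\in\fg_x$ is proportional to the weight of $\xi$ on the Hilbert or Chow line. This weight vanishes by semistability. Since $\fg_x$ is close to $\fg_{x_0}$, the moment map vanishes near $x_0$. Thus the balanced metrics form a smooth fibre bundle with contractible fibres, which has a global section.

(1) The subbundle $\fg$ is holomorphic and closed under adjoints, and $\nabla^{1,0}\xi=(\db\xi^*)^*$.

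(2) The map $u:(V,g')\to(V,g)$ is an isometry that preserves the Hilbert or Chow point of each fibre. It carries the Chern connection of $g'$ to $\nabla+\gamma-\gamma^*$, and $\gamma-\gamma^*$ takes values in $\fg\oplus\CC I$.

(3) Let $K_x$ be the compact group generated by the skew-hermitian elements of $\fg_x$. It preserves $Q$. By (2) with $u$ unitary, it also preserves $N$. So $\xi\mapsto\tau(\widehat\xi N)$ is invariant and vanishes on commutators. The identity $Q(I,\cdot)=0$ is the balanced condition. For hermitian $\xi$ and finite $\ell$,
$$r_\ell\,\tau(\widehat\xi^{\,2})\leq\Big\|\frac1\ell\sum_i\beta\xi_i\Big\|_{HS}^2\leq\frac1\ell\sum_i\|\beta\xi_i\|_{HS}^2=\frac{r_\ell}{r}\tr\xi^2 .$$
Equality forces $\beta\xi_1=\beta\xi_2$, and Lemma \ref{cancel} applies. For $\ell=\infty$ we have $\tr(\xi P_y)^2\leq\tr(\xi^2P_y)$. Equality for all $y$ makes every point of $Y_x$ an eigenline of $\xi$. Then $\xi$ is scalar, because $Y_x$ is connected and spans $\PP(V_x)$.
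\end{proof}

We call such metrics \emph{fibrewise balanced}, and define
$$\chi=\tau(N)=\tau(\mathbf F)-\tfrac1r\tr F_g .$$
The first expression shows that $\chi\geq0$, that $\chi$ is independent of $g$, and that $\chi(v,\bar v)=0$ implies $\KS(v)=0$. The second shows that $\chi$ is closed, since $\tau(\mathbf F)$ is a constant multiple of $\tr F_{g_\ell}$ or of $\pi_*\omega_g^{n+1}$. For finite $\ell$, its class is $c_1(V_\ell)/\ell r_\ell-c_1(V)/r$.

Put $W_k=H^0(X,V\otimes L^k)$, and let $M:W_k^{\otimes p}\to H^0(X,V_p\otimes L^{kp})$ be multiplication. Fix metrics on $V$, $V_p$ and $L$, and use the resulting $L^2$ norms. For $A\in\End W_k$, let $\delta(A)$ be the operator norm of $M\widetilde A|_{\ker M}$.

\begin{thm}\label{rigid}
Assume \textup{(F)}, \textup{(c)} and $H^0(X,\fg)=0$. There is $C$ such that, for $k\gg0$ and all $A\in\End W_k$,
$$\min_{c\in\CC}\|A-cI\|_{op}\leq k^C\delta(A).$$
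\end{thm}

The proof is given in Section 5.

\section{Asymptotic Expansion}

Let $\sigma$ be a metric on $L$ with curvature $\omega>0$, and let $h$ be a metric on a holomorphic bundle $U$. Give $H^0(X,U\otimes L^k)$ the inner product
$$\mathrm{Hilb}_k(h,\sigma)=k^m\int_X(h\otimes\sigma^k)(\cdot,\cdot)\,\frac{\omega^m}{m!}.$$
In local holomorphic frames with $\sigma=e^{-\phi}$, write $K(x,y)=\sum s_i(x)\overline{s_i(y)}^{\,t}$ for an orthonormal basis $s_i$. We measure errors in kernels with the metric $\sigma^k$. The following is the Bergman kernel expansion \cite{C,Z,BBS}; see \cite[Chapter 4]{MM} for uniformity.

\begin{thm}\label{bergman}
Away from the diagonal $K=O(k^{-\infty})$. Near the diagonal, for every $q$,
$$K(x,y)=e^{k\psi(x,y)}\sum_{j\leq q}k^{-j}b_j(x,y)+O(k^{-q-1}).$$
The functions $\psi$ and $b_j$ are almost holomorphic in $(x,\bar y)$, we have $\psi(x,x)=\phi(x)$, and $e^{k\psi}$ has norm at most $e^{-ck\,d(x,y)^2}$. On the diagonal the expansion holds with all derivatives. There the $b_j$ are differential expressions in $h$ and $\omega$, with $b_0=h^{-1}$ and $b_1=(\Lambda F_h+\frac12S)h^{-1}$. The estimates are uniform when $h$ and $\sigma$ are bounded in $C^\infty$ and $h$ and $\omega$ are bounded below.
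\end{thm}

Fix $q>2m$. Inverting the diagonal expansion term by term, we find $g$-hermitian endomorphisms $B_j(g,\omega)$, given by differential expressions, with
$$B_0=I,\qquad B_1=\Lambda F_g+\tfrac12S(\omega)I,$$
and with the following property. Put $B^{(k)}(g,\omega)=\sum_{j\leq q}k^{-j}B_j$ and $G_k(g,\sigma)=\mathrm{Hilb}_k(gB^{(k)},\sigma)$. Then the kernel of $G_k(g,\sigma)$ satisfies $e^{-k\phi}K(x,x)=g^{-1}+O(k^{-q-1})$ with all derivatives.

Let $g^{-1}(x,y)$ be an almost holomorphic extension of $g^{-1}$. The Taylor coefficients of an almost holomorphic function along the diagonal are derivatives of its restriction. So the amplitude of $K$ differs from $g^{-1}(x,y)$ by $O(k^{-q-1}+d(x,y)^{2q+2})$. The Gaussian factor then gives
\begin{equation}\label{kernel}
K(x,y)=e^{k\psi(x,y)}g^{-1}(x,y)+O(k^{-q-1})
\end{equation}
near the diagonal.

Now let $g$ be any metric on $V$. For finite $\ell$, put $J_k=B^{(k\ell)}(g_\ell,\omega)$. For $\ell=\infty$, define the function $J_k$ on $Y$ by
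$$(\omega_g+k\omega)^{m+n}=\tbinom{m+n}{n}k^mJ_k\,\omega_g^n\wedge\omega^m.$$
In both cases $J_k=1+k^{-1}(\Lambda\mathbf F+S/2\ell)+\cdots$ is a polynomial in $k^{-1}$. Define the hermitian endomorphism $\Psi^{(k)}=\sum k^{-j}\Psi_j$ of $V$ by
\begin{equation}\label{Psi}
\tfrac1r\tr(\xi\Psi^{(k)})=\tau(\widehat\xi J_k)\qquad\text{for all }\xi\in\End V.
\end{equation}
Thus $\Psi_0-I$ is the moment map of the fibre.

\begin{thm}\label{moment}
Let $(g_k,\sigma_k)$ be a bounded sequence as in Theorem \ref{bergman}. Suppose that $\Psi^{(k)}-c_kB^{(k)}=O(k^{-q})$ for some constants $c_k$. Then, for the inner product $G_k(g_k,\sigma_k)$ on $W_k$ and all traceless hermitian $A$,
$$|Z_A'(0)|\leq Ck^{2m-q}\|A\|_{op}.$$
If $\ell$ is finite and the target of $M$ carries $G_{k\ell}((g_k)_\ell,\sigma_k)$, then $MM^*=I+O(k^{m-q-1})$. In particular $M$ is onto.
\end{thm}

\begin{proof}
We drop the index $k$ from the metrics and take $\|A\|_{op}=1$. Let $s_i$ be an orthonormal basis of $W_k$. Put $\alpha=\sum As_i\otimes s_i^*$, with adjoints taken for $g\otimes\sigma^k$. This is a bounded section of $\End V$, and $\sum s_i\otimes s_i^*=I+O(k^{-q-1})$. By the definition of $G_k$,
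\begin{equation}\label{trA}
0=\tr A=k^m\int_X\tr(\alpha B^{(k)})\,\frac{\omega^m}{m!}.
\end{equation}

Suppose that $\ell$ is finite. The kernel of $MM^*$ is $\beta(x)K(x,y)^{\otimes\ell}\overline{\beta(y)}^{\,t}$. The function $\beta(x)g^{-1}(x,y)^{\otimes\ell}\overline{\beta(y)}^{\,t}$ is an almost holomorphic extension of $g_\ell^{-1}$. Apply \eqref{kernel} to $V$ and to $V_\ell$. It shows that the kernel of $MM^*$ agrees with the Bergman kernel of $G_{k\ell}(g_\ell,\sigma)$ up to $O(k^{-q-1})$. The latter is the kernel of the identity. Hence $MM^*=I+O(k^{m-q-1})$ in operator norm.

It follows that $\Pi-M^*M=M^*((MM^*)^{-1}-I)M$ has norm $O(k^{m-q-1})$ and rank $O(k^m)$. Up to $O(k^{2m-q-1})$, we therefore have
$$Z_A'(0)=\tr(M\widetilde AM^*)=(k\ell)^m\int_X\tr(\beta\widetilde\alpha\beta^*J_k)\,\frac{\omega^m}{m!}=\frac{\ell r_\ell(k\ell)^m}{r}\int_X\tr(\alpha\Psi^{(k)})\,\frac{\omega^m}{m!}.$$

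Suppose that $\ell=\infty$. On $Y$ we have $u_A=\widehat\alpha+O(k^{-q-1})$ and $\omega_{FS}=\omega_g+k\omega+O(k^{-q-1})$. By \eqref{ZC} and \eqref{Psi}, $Z_A'(0)$ is again a constant multiple of $k^m\int\tr(\alpha\Psi^{(k)})\omega^m$, up to $O(k^{m-q-1})$.

In both cases the hypothesis and \eqref{trA} give the estimate.
\end{proof}

\section{Constructing Almost Balanced Metrics}

Let $g$ be fibrewise balanced, so that $\Psi_0=I$. By \eqref{gauss} and \eqref{Psi},
$$\tfrac1r\tr\big(\xi(\Psi_1-B_1)\big)=-Q(\xi,\Lambda F_g)+\tau(\widehat\xi\Lambda N)-\big(1-\tfrac1\ell\big)\frac{S}{2r}\tr\xi .$$
Since $Q$ is nondegenerate on $\fg$, there is a unique hermitian section $\theta=\theta(g,\omega)$ of $\fg$ with
$$Q(\xi,\theta)=Q(\xi,\Lambda F_g)-\tau(\widehat\xi\Lambda N)\qquad(\xi\in\fg).$$
Thus
\begin{equation}\label{first}
\begin{aligned}
\tfrac1r\tr(\Psi_1-B_1)&=\Lambda\chi-\tfrac12\big(1-\tfrac1\ell\big)S,\\
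\tfrac1r\tr\big(\xi(\Psi_1-B_1)\big)&=-Q(\xi,\theta)\qquad(\xi\in\fg).
\end{aligned}
\end{equation}
If $u$ is the exponential of a section of $\fg$, Lemma \ref{fibre}(2) gives
\begin{equation}\label{gauge}
u\,\theta(g',\omega)\,u^{-1}=\theta(g,\omega)+\Lambda\Theta .
\end{equation}
For $u=e^{t\xi}$ with $\xi$ hermitian, $\gamma-\gamma^*=t(\partial\xi-\db\xi)+O(t^2)$. Hence $\Lambda\Theta=t\Delta\xi+O(t^2)$, where $\Delta$ is a nonzero constant multiple of $\nabla^*\nabla$. Parallel sections are holomorphic, so $\Delta$ is invertible on sections of $\fg$ if $H^0(X,\fg)=0$.

The centre $\fz$ of $\fg$ and the semisimple part $\fs=[\fg,\fg]$ are parallel, and hence holomorphic. The holonomy of $\fz$ permutes the finitely many weights of $\fz_x$ on $V_x$, so $\fz$ is flat. The curvature $F_g$ acts on $\fs$ by derivations. Therefore $F_g=F_\fs+F'$, where $F_\fs$ takes values in $\fs$ and $F'$ commutes with $\fs$. The curvature of $\fs$ is $\ad F_\fs$. By Lemma \ref{fibre}(3),
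\begin{equation}\label{Fs}
Q(\xi,F_g)-\tau(\widehat\xi N)=Q(\xi,F_\fs),\qquad Q(\xi,\fz)=0\qquad(\xi\in\fs).
\end{equation}
So the $\fs$-component of $\theta$ is $\Lambda F_\fs$.

\begin{prop}\label{HE}
Assume \textup{(F)} and \textup{(a)}. For every K\"ahler form $\omega\in c_1(L)$ there is a fibrewise balanced metric with $\theta=0$.
\end{prop}

\begin{proof}
The first step is the usual passage from an adjoint bundle to its structure group; see \cite{AnB}. The bundle $\fs$ is a summand of $\fg$, and the Killing form makes it self-dual. So it is polystable of degree zero, and by \cite{UY} it has a metric with zero mean curvature. The bracket is a holomorphic section of a tensor bundle of $\fs$, hence parallel. The holonomy is therefore a relatively compact subgroup of $Aut(\fs_x)$, and it preserves a compact real form. Parallel transport gives a smooth family of compact real forms. The metric defined by this family and the Killing form is parallel, so it has the same Chern connection.

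Start with any fibrewise balanced $g$. By the Cartan decomposition there is a smooth hermitian section $\xi$ of $\fs$ such that our real forms consist of the skew-hermitian elements for $g'=g(e^\xi\cdot,e^\xi\cdot)$. The connection induced by $g'$ on $\fs$ preserves these real forms and the Killing form. It is thus the connection just constructed. Hence $\Lambda F_\fs=0$, and $\theta(g',\omega)$ is a section of $\fz$.

For a hermitian section $z$ of $\fz$ and $u=e^z$, formula \eqref{gauge} changes $\theta$ by exactly $\Delta z$. Choose $z$ to cancel $\theta$.
\end{proof}

\begin{thm}\label{almost}
Assume the hypotheses of Theorem \ref{main}. For every $q$ there are metrics $g_k$ and $\sigma_k$ and constants $c_k$ with
$$\Psi^{(k)}-c_kB^{(k)}=O(k^{-q}).$$
The $g_k$ converge in $C^\infty$ to a metric on $V$, and $\sigma_k=\sigma_0e^{O(1/k)}$ in $C^\infty$.
\end{thm}

\begin{proof}
Let $\sigma_0$ have the curvature $\omega$ given by (b), and let $g_0$ be given by Proposition \ref{HE}. Let $\fm$ be the bundle of $g_0$-hermitian endomorphisms orthogonal to $\fg\oplus\CC I$. The unknowns are a function $\eta$, a hermitian section $\xi$ of $\fg$, a section $\Phi$ of $\fm$ and a constant $c$. Put
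$$\sigma=\sigma_0e^{-\eta},\qquad w=e^{\Phi/2k}e^\xi,\qquad g=g_0(w\cdot,w\cdot).$$
Pointwise, $e^\xi$ preserves the Hilbert or Chow point of the fibre. Hence
$$w\Psi_0(g)w^{-1}=I+k^{-1}T\Phi+O(k^{-2}),$$
where $T$ is a nonzero multiple of the Hessian of the Kempf--Ness function of the fibre. So $T$ is an automorphism of $\fm$. We obtain an expansion in $g_0$-hermitian endomorphisms
\begin{equation}\label{formal}
k\,w\big(\Psi^{(k)}-(1+c/k)B^{(k)}\big)w^{-1}\sim\sum_{j\geq0}k^{-j}\mathcal A_j(\eta,\xi,\Phi,c),
\end{equation}
with
$$\mathcal A_0=T\Phi+e^\xi(\Psi_1-B_1)(g_\xi,\omega_\eta)e^{-\xi}-cI.$$
Here $g_\xi=g_0(e^\xi\cdot,e^\xi\cdot)$ is fibrewise balanced and $\omega_\eta$ is the curvature of $\sigma$. By \eqref{first}, there are $\Phi_0$ and $c_0$ with $\mathcal A_0(0,0,\Phi_0,c_0)=0$.

We claim that the linearization of $\mathcal A_0$ at this point is onto. By \eqref{first}, the trace of $\mathcal A_0$ depends only on $(\eta,c)$. The linearization of $(1-\frac1\ell)S-2\Lambda\chi$ in $\eta$ is self-adjoint and elliptic. Its quadratic form is a negative multiple of
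$$\big(1-\tfrac1\ell\big)\|\db v\|^2+c'\int_X\chi(v,\bar v)\,\omega^m,\qquad v=\mathrm{grad}^{1,0}\eta,$$
with $c'>0$; see \cite[Section 2]{Ha}, where the computation uses only that $\chi$ is closed. If this form vanishes, then $v$ is holomorphic, lifts to $L$ and satisfies $\KS(v)=0$. So $v=0$ by (c). We can therefore prescribe the trace by choosing $(\eta,c)$. By \eqref{first} and \eqref{gauge}, we can then prescribe the $\fg$-component by choosing $\xi$, since $\Delta$ is invertible. Finally we prescribe the $\fm$-component by choosing $\Phi$. This proves the claim.

Suppose that the unknowns are polynomials in $k^{-1}$ with constant term $(0,0,\Phi_0,c_0)$ which make \eqref{formal} $O(k^{-j})$, for some $j\geq1$. Adding $k^{-j}y$ to them changes the coefficient of $k^{-j}$ by $D\mathcal A_0(y)$ and does not affect the earlier coefficients. By the claim we can cancel this coefficient. The theorem follows by induction.
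\end{proof}

\section{Proof of Theorem \ref{rigid}}

Write $P\lesssim P'$ if $P\leq k^CP'$ for large $k$, with $C$ independent of $k$, $A$ and the point $x\in X$. Put $\delta=\delta(A)$, and let $O(\delta)$ denote a quantity of norm $\lesssim\delta$.

We use two standard facts about holomorphic sections of a fixed bundle twisted by $L^j$, with $j$ comparable to $k$. Their $L^2$ and $C^2$ norms are equivalent in the sense of $\lesssim$. Also, every unit vector at $x$ is the value of a section of norm $\lesssim1$, which we call a \emph{peak section}.

Fix $a$ with $L^a$ very ample. Given $x$, let $\zeta_0,\zeta_1,\dots$ be an orthonormal basis of $H^0(X,L^a)$ with $\zeta_i(x)=0$ for $i\geq1$.

\begin{lem}\label{division}
If $s\in W_k$ vanishes to second order at $x$, then $s=\sum_{i,j\geq1}\zeta_i\zeta_js_{ij}$ with $s_{ij}\in W_{k-2a}$ and $\|s_{ij}\|\lesssim\|s\|$.
\end{lem}

\begin{proof}
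We use H\"ormander's Koszul argument \cite{Hor}. Let $f=(\zeta_i\zeta_j)_{i,j\geq1}$, so that $|f|\geq c\,d(\cdot,x)^2$. Let $\iota$ be contraction with $f$ in the Koszul complex, with signs chosen so that it commutes with $\db$.

Suitable $m$ of the functions $\zeta_i/\zeta_0$ are coordinates near $x$, with uniform bounds. On a ball of radius $2/k$, Taylor's formula and the Cauchy estimates give a holomorphic solution of $\iota u=s$. Outside the ball of radius $1/k$ we use the solution $\bar fs/|f|^2$. Patching gives a smooth $u_1$ with $\iota u_1=s$ that is holomorphic near $x$.

Put $u_{j+1}=\bar f\wedge\db u_j/|f|^2$. This is a $(0,j)$-form that vanishes near $x$, and $\iota u_{j+1}=\db u_j$. All the $u_j$ have norm $\lesssim\|s\|$. Put $w_{m+2}=0$, and for $j=m+1,\dots,2$ solve $\db w_j=u_j-\iota w_{j+1}$ by the $L^2$ estimates. The right side is closed at each step, and $\|w_j\|\lesssim\|s\|$. Then $u_1-\iota w_2$ is holomorphic, and its components are the required $s_{ij}$.
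\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
\emph{Step 1. If $s\in W_k$ vanishes to second order at $x$, then $|As(x)|\lesssim\delta\|s\|$.}

Choose peak sections $t\in W_{k-a}$ and $t_3,\dots,t_p\in W_k$. By Lemma \ref{division},
$$z=\Big(s\otimes\zeta_0t-\sum_{i,j\geq1}\zeta_i\zeta_0s_{ij}\otimes\zeta_jt\Big)\otimes t_3\otimes\dots\otimes t_p$$
lies in $\ker M$ and has norm $\lesssim\|s\|$. Every term of $M\widetilde Az$ except one has a factor that vanishes at $x$. Hence
$$|\beta(As,\zeta_0t,t_3,\dots,t_p)(x)|\lesssim\delta\|s\|.$$
The values of the peak sections are arbitrary unit vectors. Lemma \ref{cancel} and the compactness of $X$ give the claim.

\emph{Step 2. The operator $A$ is close to a differential operator.}

Let $j_x$ be the map from $W_k$ to the space of $1$-jets at $x$. It depends holomorphically on $x$. Products of the $\zeta_i$ with peak sections realize all $1$-jets with norm $\lesssim1$. So the right inverse $R_x=j_x^*(j_xj_x^*)^{-1}$ and its first derivatives in $x$ have norm $\lesssim1$. Put $D_x=\mathrm{ev}_x\circ A\circ R_x$. Applying Step 1 to $s-R_xj_xs$ gives
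\begin{equation}\label{AD}
|As(x)-D_xj_xs|\lesssim\delta\|s\|\qquad(s\in W_k).
\end{equation}
Since $jR=I$, we have $j\,\db R=0$. So $\db R$ takes values in sections that vanish to second order at $x$. By Step 1, $\db D=\mathrm{ev}\circ A\circ\db R=O(\delta)$.

Using the Chern connection, write $D(js)=\xi s+D_1\cdot\partial s$, where $\xi$ and $D_1$ are smooth sections of $\End V$ and $T_X\otimes\End V$. Let $F$ and $\omega$ be the curvatures of the fixed metrics on $V$ and $L$. The estimate on $\db D$ reads
\begin{equation}\label{dbarD}
\db D_1=O(\delta),\qquad\db\xi+c\,D_1\cdot(F+k\omega I)=O(\delta),
\end{equation}
with a universal constant $c\neq0$.

If $z\in\ker M$ is a sum of boundedly many decomposable tensors whose factors have norm $\lesssim1$, then \eqref{AD} gives
\begin{equation}\label{Dz}
\beta(\widetilde Dz)(x)=O(\delta).
\end{equation}

\emph{Step 3. The symbol is nearly scalar.}

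Take peak sections $t,t'\in W_{k-a}$ and $i\geq1$. Apply \eqref{Dz} to
$$z=(\zeta_it\otimes\zeta_0t'-\zeta_0t\otimes\zeta_it')\otimes t_3\otimes\dots\otimes t_p.$$
With $\xi'=D_1\cdot\partial\zeta_i(x)$, we get $\beta\xi_1'-\beta\xi_2'=O(\delta)$. By Lemma \ref{cancel}, the traceless part of $\xi'$ is $O(\delta)$. Hence $D_1=v\otimes I+O(\delta)$, where $v=\frac1r\tr D_1$, and $\db v=O(\delta)$.

\emph{Step 4. We have $\II(v)+\rho(\xi)=O(\delta)$.}

Fix $b$ such that $\KK\otimes L^{bp}$ is globally generated and $W_b^{\otimes p}$ surjects onto $H^0(X,V^{\otimes p}\otimes L^{bp})$. Lift a section of $\KK\otimes L^{bp}$ to $W_b^{\otimes p}$, and multiply each factor by a peak section of $L^{k-b}$. We get an element $z\in\ker M$. Its restriction to the diagonal is a section $\kappa$ of $\KK\otimes L^{kp}$, and $\kappa(x)$ can be any unit vector. By Step 3 and the Leibniz rule, \eqref{Dz} becomes $\beta(\nabla_v\kappa+\widetilde\xi\kappa)(x)=O(\delta)$. This is the claim.

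\emph{Step 5. Conclusion.}

In this step all norms are $L^2$ norms. Let $\mathfrak v$ be the finite-dimensional space of holomorphic vector fields in $\ker\KS$. By Steps 3 and 4, $\db v$ and $\KS(v)$ are $O(\delta)$. The elliptic estimate for $\db$ and Rellich's lemma give $v=v_0+O(\delta)$ with $v_0\in\mathfrak v$.

Take the trace in \eqref{dbarD} and project to harmonic forms. The class of $\iota_{v_0}(\tr F+rk\omega)$ in $H^{0,1}(X)$ is then $O(\delta)$. A holomorphic vector field lifts to $L$ exactly when its contraction with $\omega$ is $\db$-exact. So by (c), the map $v_0\mapsto[\iota_{v_0}\omega]$ is injective on $\mathfrak v$. For large $k$ this gives $v_0=O(\delta)$, and hence $D_1=O(\delta)$.

Now \eqref{dbarD} and Step 4 show that $\db\xi$ and $\rho(\xi)$ are $O(\delta)$. The only holomorphic sections of $\ker\rho=\fg\oplus\CC I$ are the constant scalars. The elliptic estimate therefore gives $\xi=c'I+O(\delta)$ for a constant $c'$. Finally \eqref{AD}, with the sup bounds on $s$ and $\partial s$, gives $\|As-c's\|\lesssim\delta\|s\|$.
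\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Take the metrics of Theorem \ref{almost} for some large $q$, and give $W_k$ the inner product $G_k(g_k,\sigma_k)$. The ratio $\sigma_k^k/\sigma_0^k$ is bounded above and below. So the resulting norms agree with those of Theorem \ref{rigid} up to fixed powers of $k$, whose exponents do not depend on $q$. Let $A$ be hermitian and traceless with $\|A\|_{op}=1$. Then $\|A-cI\|_{op}\geq\frac12$ for all $c$, so $1\lesssim\delta(A)$.

We claim that $\delta(A)^2\lesssim Z_A''(0)$. For finite $\ell$, this follows from \eqref{ZH} and the identity $M\widetilde A(1-\Pi)=M\Pi\widetilde A(1-\Pi)$, since $M$ is bounded by Theorem \ref{moment}.

For $\ell=\infty$, an element $z\in\ker M$ defines a form of degree $p$ vanishing on $Y$. The section $M\widetilde Az$ is the restriction to $Y$ of its derivative along $A$. Only the normal part of the vector field contributes, so $|M\widetilde Az|\leq C\|z\|\,|v_A^\perp|$ in the Fubini--Study metrics. The Fubini--Study metric on $H\otimes\pi^*L^k$ is uniformly equivalent to the one induced by $g_0$ and $\sigma_0$. Its volume form on $Y$ dominates a fixed volume form. Integrating and using \eqref{ZC} proves the claim.

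Thus $Z_A''(0)\geq k^{-C_1}$ for large $k$, with $C_1$ independent of $q$. In Lemma \ref{convex} we have $R=O(k^m)$. Together with Theorem \ref{moment}, this gives
$$Z_A'(\infty)\geq-Ck^{2m-q}+C^{-1}k^{-C_1-m}.$$
Choose $q>C_1+3m$. Then $Z_A'(\infty)>0$ for all such $A$ once $k$ is large, so $Y$ is $\ell$-stable.
\end{proof}

Theorem \ref{uniform} follows from a superadditivity property of filtrations. Put $R_a=H^0(X,L^a)$.

\begin{prop}\label{super}
Under the hypotheses of Theorem \ref{uniform}, there is $k_0$ with the following property. Let $k_0\leq a\leq b\leq2a$, and let $\FF$ and $\FF'$ be filtrations of $R_a$ and $R_b$. Then $R_a\otimes R_b\to R_{a+b}$ is onto, and the product filtration satisfies
$$\mu(\FF\FF')\geq\mu(\FF)+\mu(\FF').$$
Equality holds only if both filtrations are trivial.
\end{prop}

\begin{proof}
Put $k=a+b$ and $\lambda=a/k\in[\frac13,\frac12]$. For a function $u$, give $R_a$, $R_b$ and $R_k$ the inner products $G_a(e^{-u},\sigma)$, $G_b(e^u,\sigma)$ and $G_k(1,\sigma)$. Let $M:R_a\otimes R_b\to R_k$ be multiplication. By \eqref{kernel}, the product of the first two Bergman kernels agrees with the third up to $O(k^{-q-1})$. As in Theorem \ref{moment}, $MM^*=I+O(k^{m-q-1})$.

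For traceless hermitian $A\in\End R_a$ and $A'\in\End R_b$ of norm at most $1$, put $\widetilde A=A\otimes1+1\otimes A'$ and $Z(t)=\log\det(Me^{t\widetilde A}M^*)$. With $\alpha$ and $\alpha'$ as in the proof of Theorem \ref{moment},
$$Z'(0)=k^m\int_X(\alpha+\alpha')B^{(k)}(1,\omega)\,\frac{\omega^m}{m!}+O(k^{2m-q-1}).$$
By \eqref{trA}, this is $O(k^{2m-q})$ provided that, up to $O(k^{-q})$,
\begin{equation}\label{two}
B^{(k)}(1,\omega)=(1+c_1/k)B^{(a)}(e^{-u},\omega)=(1+c_2/k)B^{(b)}(e^u,\omega)
\end{equation}
for some constants $c_1,c_2$. The terms of order $1/k$ in \eqref{two} are equivalent to
$$S(\omega)=-2\big(\lambda c_1+(1-\lambda)c_2\big),\qquad\Lambda F_{e^{-u}}=\tfrac12(\lambda-1)S(\omega)-\lambda c_1 .$$
The cscK metric and $u=0$ solve this system for suitable $c_1$ and $c_2$. Its linearization is triangular, with the Lichnerowicz operator and the Laplacian on the diagonal. Since the constants are free, it is onto, with a right inverse that depends continuously on $\lambda$. The induction in Theorem \ref{almost} solves \eqref{two}, uniformly in $\lambda$.

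Let $\delta$ be the norm of $M\widetilde A|_{\ker M}$. Step 1 of Section 5 applies to each factor in turn. Indeed, the operator on the other factor appears only in terms that vanish at $x$. Steps 3 and 4 are empty, because $V=\OO$ and $\KK=0$. Steps 2 and 5, applied to $A$ and to $A'$, give $\|A\|+\|A'\|\lesssim\delta\lesssim Z''(0)^{1/2}$.

The proof of Lemma \ref{convex} applies to $Z$. For large $q$ and $k$, we conclude as before that $Z'(\infty)>0$ unless $A=A'=0$. After shifting $\FF$ and $\FF'$ to have mean zero, they are the eigenvalue filtrations of a multiple of such a pair. Since $Z'(\infty)$ is then a positive multiple of $\mu(\FF\FF')$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $k\geq k_0$, with $L^k$ very ample, and let $\FF$ be a nontrivial filtration of $R_k$. For $\ell\geq2$, put $i=\lfloor\ell/2\rfloor$ and $j=\lceil\ell/2\rceil$. Then $i\leq j\leq2i$ and $\FF_\ell=\FF_i\FF_j$. Proposition \ref{super} gives $\mu(\FF_\ell)\geq\mu(\FF_i)+\mu(\FF_j)$, with strict inequality for $\ell=2,3$. By induction, $\mu(\FF_\ell)>\ell\mu(\FF)$ for all $\ell\geq2$. Moreover $2^{-e}\mu(\FF_{2^e})$ is nondecreasing in $e$, so its limit also exceeds $\mu(\FF)$. This is the case $\ell=\infty$.
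\end{proof}

\begin{proof}[Proof of Corollary \ref{bundles}]
Here $V=\mathrm{Sym}^dE$. Give $V$ the metric induced by a metric on $E$. The moment map of a fibre commutes with the irreducible action of $SU(E_x)$, so it vanishes. The fibres are therefore polystable. They are cut out by quadrics, so $\fg$ is the bundle of traceless endomorphisms of $E$. This bundle is polystable by \cite{UY}, and it has no sections because $E$ is simple. Parallel transport preserves $Y$, so $N=0$ and $\chi=0$. Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
Here $\fg=0$. Nonzero vector fields that lift to $L$ exist only on $\PP^1$. In that case $\KS\not\equiv0$, since otherwise all fibres would lie in one orbit. This gives (c), and it gives $\chi\not\equiv0$ on $\PP^1$.

Condition (b) is the equation $\mathrm{Ric}(\omega)-\frac{2}{1-1/\ell}\chi=\kappa\omega$. It is classically solvable for $\kappa\leq0$. If $\kappa>0$, then $X=\PP^1$ and $\kappa\int\omega<2$. This is the subcritical range, in which the Moser--Trudinger inequality gives a solution by minimization; see \cite{KW}.
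\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $V^t$ be a decreasing filtration of $V$ by saturated subsheaves, and let $V_\ell^t$ be the saturation of the induced filtration of $V_\ell$. Put $\FF^t=H^0(X,V^t\otimes L^k)$. Then $\FF_\ell^t\subset H^0(X,V_\ell^t\otimes L^{k\ell})$. So Riemann--Roch gives an upper bound for $\mu(\FF_\ell)/\ell-\mu(\FF)$, and this bound must be nonnegative. Its limit as $k\to\infty$ is the corresponding quantity for the generic fibre. If that fibre were unstable, Kempf's filtration \cite{Ke}, which is defined over $\CC(X)$, would make the limit negative. This proves the first claim.

Assume (F), fix a fibrewise balanced metric, and suppose that $\fg$ is not semistable. The bundle $\fz$ is flat, and $\fs$ is a sum of minimal parallel ideals of degree zero. So one of these ideals, $\fa$, is not semistable. Index its Harder--Narasimhan filtration by slopes. By the tensor product theorem, $[\fa^s,\fa^t]\subset\fa^{s+t}$.

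On the open set $X^\circ$ where the $\fa^t$ are subbundles, this is the eigenvalue filtration of $\ad\xi$ for a hermitian section $\xi$ of $\fa$; compare \cite[Section 10]{AB}. To see this, take a basis adapted to the filtration and orthonormal for the Killing metric. Let $t_i$ be its weights and $c_{ijl}$ its structure constants. Then $\sum|c_{ijl}|^2(t_l-t_i-t_j)=-\sum t_i=0$, and every term is nonnegative. So the orthogonal splitting of the filtration is a grading of the Lie algebra, and is given by an inner derivation.

The eigenvalues of $\xi$ on $V$ are constant, and $\db\xi$ takes values in $\fa^0$. Hence $\xi$ defines a holomorphic filtration $V^t$ on $X^\circ$. It extends to $X$, because $X\setminus X^\circ$ has codimension at least two. Since $\tr\xi=\tau(\widehat\xi)=0$, the upper bound above is a positive multiple of
$$\frac1k\Big(\frac1{\ell^2r_\ell}\sum_tt\deg\gr^tV_\ell-\frac1r\sum_tt\deg\gr^tV\Big)+O(k^{-2}).$$
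Compute the degrees on a general complete intersection curve $\Gamma\subset X^\circ$. Add to $\nabla$ an $\fa$-valued form that makes $\xi$ parallel, and let $\Theta$ be the change of curvature. By Chern--Weil theory, \eqref{gauss} and \eqref{Fs}, the bracket is a positive multiple of $-\int_\Gamma Q(\xi,F_\fs+\Theta)$.

The representation of $\fg$ on $V_\ell$ is holomorphic and preserves adjoints, so it is parallel. Hence $Q|_\fa$ is parallel and invariant. By the minimality of $\fa$, it is a positive multiple of the Killing form. So the bracket is a negative multiple of $\sum t\deg\gr^t\fa=\sum t^2\rk\gr^t\fa>0$. This is a contradiction.

Finally, let $(\mathcal X,\mathcal L)$ be a compactified normal semiample test configuration for $(X,L)$ that dominates $X\times\PP^1$. For a class $\alpha$ on $X$, put
$$\mathcal J_\alpha=\frac1{L^m}\Big(\alpha\cdot\mathcal L^m-\frac{m}{m+1}\,\frac{\alpha\cdot L^{m-1}}{L^m}\,\mathcal L^{m+1}\Big).$$
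The Donaldson--Futaki invariant $\mathrm{DF}$ is the same expression with $K_{\mathcal X/\PP^1}$ in the first term and $K_X$ in the second. For divisible $k$, the test configuration filters $W_k$ and $H^0(X,V_\ell\otimes L^{k\ell})$ compatibly with multiplication. By the two-term Riemann--Roch formula, as in \cite{BHJ}, the filtration of $W_k$ has mean
$$k\frac{\mathcal L^{m+1}}{(m+1)L^m}+\mathcal J_{c_1(V)/r}-\tfrac12\mathrm{DF}+O(k^{-1}).$$
The same formula holds for $V_\ell$ with $k\ell$ in place of $k$. Semistability therefore gives
\begin{equation}\label{twistedK}
\mathrm{DF}+\tfrac{2\ell}{\ell-1}\mathcal J_{[\chi]}\geq0 .
\end{equation}
This is twisted K-semistability as in \cite{De}.
\end{proof}

\begin{thebibliography}{HHHH}

\bibitem[AFS]{AFS} J. Alper, M. Fedorchuk and D. I. Smyth, Finite Hilbert stability of (bi)canonical curves, Invent. Math. {\bf 191} (2013), 671--718.

\bibitem[AnB]{AnB} B. Anchouche and I. Biswas, Einstein--Hermitian connections on polystable principal bundles over a compact K\"ahler manifold, Amer. J. Math. {\bf 123} (2001), 207--228.

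\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, Philos. Trans. Roy. Soc. London Ser. A {\bf 308} (1983), 523--615.

\bibitem[BBS]{BBS} R. Berman, B. Berndtsson and J. Sj\"ostrand, A direct approach to Bergman kernel asymptotics for positive line bundles, Ark. Mat. {\bf 46} (2008), 197--217.

\bibitem[BHJ]{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson, Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs, Ann. Inst. Fourier {\bf 67} (2017), 743--841.

\bibitem[C]{C} D. Catlin, The Bergman kernel and a theorem of Tian, in {\it Analysis and geometry in several complex variables (Katata, 1997)}, 1--23, Birkh\"auser, 1999.

\bibitem[De]{De} R. Dervan, Uniform stability of twisted constant scalar curvature K\"ahler metrics, Int. Math. Res. Not. (2016), 4728--4783.

\bibitem[DS]{DS} R. Dervan and L. M. Sektnan, Optimal symplectic connections on holomorphic submersions, Comm. Pure Appl. Math. {\bf 74} (2021), 2132--2184.

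\bibitem[D]{D} S. K. Donaldson, Scalar curvature and projective embeddings. I, J. Differential Geom. {\bf 59} (2001), 479--522.

\bibitem[F]{F} J. Fine, Fibrations with constant scalar curvature K\"ahler metrics and the CM-line bundle, Math. Res. Lett. {\bf 14} (2007), 239--247.

\bibitem[Fi]{Fi} S. Finski, On the metric structure of section ring, arXiv:2209.03853.

\bibitem[G]{G} D. Gieseker, {\it Lectures on moduli of curves}, Tata Institute of Fundamental Research, 1982.

\bibitem[Ha]{Ha} Y. Hashimoto, Existence of twisted constant scalar curvature K\"ahler metrics with a large twist, arXiv:1508.00513.

\bibitem[Ho]{Ho} Y.-J. Hong, Constant Hermitian scalar curvature equations on ruled manifolds, J. Differential Geom. {\bf 53} (1999), 465--516.

\bibitem[H\"o]{Hor} L. H\"ormander, Generators for some rings of analytic functions, Bull. Amer. Math. Soc. {\bf 73} (1967), 943--949.

\bibitem[KW]{KW} J. Kazdan and F. Warner, Curvature functions for compact 2-manifolds, Ann. of Math. {\bf 99} (1974), 14--47.

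\bibitem[KR]{KR} J. Keller and J. Ross, A note on Chow stability of the projectivisation of Gieseker stable bundles, arXiv:1110.4489.

\bibitem[Ke]{Ke} G. Kempf, Instability in invariant theory, Ann. of Math. {\bf 108} (1978), 299--316.

\bibitem[KN]{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. {\bf 732}, Springer, 1979, 233--243.

\bibitem[MM]{MM} X. Ma and G. Marinescu, {\it Holomorphic Morse inequalities and Bergman kernels}, Progr. Math. {\bf 254}, Birkh\"auser, 2007.

\bibitem[Mc]{Mc} J. B. McCarthy, Canonical metrics on holomorphic fibre bundles, arXiv:2202.11630.

\bibitem[M]{M} I. Morrison, Projective stability of ruled surfaces, Invent. Math. {\bf 56} (1980), 269--304.

\bibitem[MS]{MS} I. Morrison and D. Swinarski, Gr\"obner techniques for low-degree Hilbert stability, Exp. Math. {\bf 20} (2011), 34--56.

\bibitem[Mu]{Mu} D. Mumford, Stability of projective varieties, Enseign. Math. {\bf 23} (1977), 39--110.

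\bibitem[OS]{OS} A. Ortu and L. M. Sektnan, Constant scalar curvature K\"ahler metrics and semistable vector bundles, arXiv:2406.08284.

\bibitem[PS]{PS} D. H. Phong and J. Sturm, Scalar curvature, moment maps, and the Deligne pairing, Amer. J. Math. {\bf 126} (2004), 693--712.

\bibitem[RT]{RT} J. Ross and R. Thomas, An obstruction to the existence of constant scalar curvature K\"ahler metrics, J. Differential Geom. {\bf 72} (2006), 429--466.

\bibitem[S1]{S1} R. Seyyedali, Balanced metrics and Chow stability of projective bundles over K\"ahler manifolds, Duke Math. J. {\bf 153} (2010), 573--605.

\bibitem[S2]{S2} R. Seyyedali, Balanced metrics and Chow stability of projective bundles over K\"ahler manifolds II, arXiv preprint, 2011.

\bibitem[UY]{UY} K. Uhlenbeck and S.-T. Yau, On the existence of Hermitian--Yang--Mills connections in stable vector bundles, Comm. Pure Appl. Math. {\bf 39} (1986), S257--S293.

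\bibitem[Z]{Z} S. Zelditch, Szeg\H o kernels and a theorem of Tian, Internat. Math. Res. Notices (1998), 317--331.

\bibitem[Zh]{Zh} S. Zhang, Heights and reductions of semi-stable varieties, Compositio Math. {\bf 104} (1996), 77--105.

\end{thebibliography}
\end{document}
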